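\documentclass[peerreview]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{The Exact Size of Optimal CDMA Sequence Sets\\
and the Cost of Using Fewer Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a symbol-synchronous CDMA system with processing gain $N$ and $L$
oversized users, $2N-L-1$ distinct sequences are known to suffice for
the sum capacity and for the minimum sum power. We characterize the
least number of sequences for every system, in white or colored noise.
In white noise it is $L$ plus a bin packing number. If any $m$
non-oversized users fit in one dimension and $t$ users may be split, it
is at most $N+\lceil (N-L-t-1)/m\rceil$. This value is attained for all
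parameters, and the known bound is the case $m=1$, $t=0$. In colored
noise we find the worst-case number in closed form. It can be as small
as $N$ where the earlier guarantee was $2N-1$. We also determine, for
every $M\ge N$, the largest loss that a limit of $M$ sequences can
cause, over all noise covariances and all user constraints. With $N$
sequences the loss in sum capacity is below $0.0431$ bits/chip. With
$(2-\delta)N$ sequences and large $N$, the worst loss is
$\delta^3/108+O(\delta^4)$ nats/chip. The proofs compare a balanced
grouping of the users, through majorization, with a finite list of
extremal systems.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $K$ users share a symbol-synchronous code-division multiple access
(CDMA) channel with $N$ chips per symbol. User $k$ sends a real symbol
$X_k$ along a unit vector $s_k\in\mathbb{R}^N$, its sequence, and the
receiver observes
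\[
  Y=\sum_{k=1}^K s_kX_k+Z .
\]
The noise $Z$ is Gaussian with mean zero and positive definite
covariance $\Gamma$. It is \emph{white} if $\Gamma=I_N$. Two design
problems are standard.

{\bf Problem I}: Given power limits $E[X_k^2]\le Np_k$, choose
sequences and rates so as to maximize the sum rate. Viswanath and
Anantharam solved this problem in white noise \cite{VA99} and in
colored noise \cite{VA02}.

{\bf Problem II}: Given rate demands $r_k$, choose sequences and powers
so as to minimize the sum power. Guess \cite{Guess} solved it in white
noise, and Padakandla and Sundaresan \cite{PS09} in colored noise.

Each distinct sequence has to be described to the users on the
downlink, so a design with few distinct sequences is preferable. The
following is known for both problems.
\begin{itemize}
\item In white noise with $L$ \emph{oversized} users (users large
enough to need a dimension of their own), $2N-L-1$ sequences suffice.
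Some systems need $2N-1$, and $N$ suffice if $N-1$ users may be split.
These results are due to Sundaresan and Padakandla \cite{SP06}.
\item In colored noise, $2N-1$ sequences suffice \cite{PS09}. The bound
in \cite{PS07} is $2N$ less the number of non-interfering subsets of
users.
\end{itemize}
These bounds do not tell how many sequences a given system needs, or
what is lost if fewer are available. In this paper we answer both
questions.

We first characterize the least number of sequences for every system
(Theorem~\ref{thm:exact}). We then bound it in closed form. Suppose the
noise is white, any $m$ non-oversized users together fit in one
dimension, and $t\le N-L-1$ users may be split. Then
\begin{equation}
\label{eq:headline}
  N+\left\lceil\frac{N-L-t-1}{m}\right\rceil
\end{equation}
sequences suffice, and no smaller number does so for all such systems
(Theorems~\ref{thm:upper}, \ref{thm:sharp} and~\ref{thm:split}). Every
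system qualifies with $m=1$, and the counts in \cite{SP06} are the cases
$m=1$, $t=0$ and $t=N-L-1$. For $N=64$, $L=t=0$ and $m=8$, the guarantee
falls from $127$ sequences to $72$. In colored noise we find the exact
worst case for each noise covariance (Theorem~\ref{thm:sharp}).

We next limit the number of sequences to some $M\ge N$. In Problem I,
the supremum of the resulting loss over all $K$, all power limits and
all noise covariances is exactly
\[
  \frac12\max_{1\le k<2N-M}
  d\left(\frac kN\,\Big\|\,\frac{2k}{M+k}\right),
\]
where $d(a\|b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$ and an empty
maximum is zero (Theorem~\ref{thm:loss}). The $2N-1$ theorem is the
statement that this quantity vanishes at $M=2N-1$. We give the
counterpart for Problem II, and the exact worst case at each fixed total
power or total rate (Theorem~\ref{thm:fixed}).

Several of our tools come from earlier work. That users with a common
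sequence act as one compound user is the idea of the necessity proof in
\cite{SP06}. Our grouping rule is Graham's \cite{Graham}, and the factor
$1+1/m$ is familiar from the analysis of bin packing with small items
\cite{JDUGG}. Cicalese, Gargano and Vaccaro \cite{CGV}, for entropy, and
Barman, Krishnamurthy and Vaish \cite{BKV}, for Nash social welfare,
analyze partitions in which some parts are large singletons and the
others lie within a factor of two; see also Sason \cite{Sason}.
Section~\ref{sec:balance} builds on that idea. Both \cite{CGV} and
\cite{BKV} arrive at the constant $2/(e\log 2)$, and the bound of
\cite{BKV} corresponds to our case of white noise, high power, $m=1$ and
$M=N$. The tradeoff for $M>N$ and the colored-noise results appear to be
new. Yun and Cho \cite{YC} minimize a different quantity, the number of
sequences used by each multi-code user.

Section~\ref{sec:prelim} reduces both problems to a problem of grouping
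users. Section~\ref{sec:balance} compares balanced groupings with
extremal ones, and Section~\ref{sec:assign} gives the algorithm.
Section~\ref{sec:number} counts sequences, Section~\ref{sec:split}
allows users to be split, and Section~\ref{sec:fewer} finds the cost of
using too few sequences. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries and Problem Statements}
\label{sec:prelim}

Logarithms are natural and rates are in nats/chip. Let
$\sigma_1\le\cdots\le\sigma_N$ be the eigenvalues of $\Gamma$. With
sequences $s_k$ and powers $p_k$, a rate vector $r$ is achievable if and
only if \cite{Verdu}
\begin{equation}
\label{eq:region}
  \sum_{k\in J}r_k\le\frac1{2N}\log
  \frac{\left|\Gamma+\sum_{k\in J}Np_ks_ks_k^t\right|}{|\Gamma|}
\end{equation}
for every set $J$ of users. If the users are added one at a time and
each gets the resulting increment of the right side as its rate, the
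rate vector is a \emph{vertex} of this region. It is achieved by
successive decoding.

The \emph{load} of user $k$ is $x_k=Np_k$ in Problem I and $x_k=2Nr_k$
in Problem II. We take $x_1\ge\cdots\ge x_K>0$ and write $T$ for the
total load.

For a nonnegative vector $a$, let $a[i]$ be the sum of its $i$ largest
entries, padding with zeros when necessary. We write $a\prec b$, and say
that $b$ \emph{majorizes} $a$, if the totals agree and $a[i]\le b[i]$
for all $i$. The notation $c^{\times h}$ stands for $h$ copies of $c$.
Let $\Lambda$ be the set of $\lambda\in\mathbb{R}^N$ with
$\lambda_1\ge\cdots\ge\lambda_N\ge0$. We use three standard facts
\cite{MOA}.
\begin{itemize}
\item[(F1)] For vectors with equal totals, $a\prec b$ if and only if
$\sum\phi(a_i)\le\sum\phi(b_i)$ for all convex $\phi$ with $\phi(0)=0$.
In particular, concatenation preserves $\prec$.
\item[(F2)] If $b$ has total $R$ and at most $h$ positive entries, then
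$b[i]\ge iR/h$ for $i\le h$. So $b$ majorizes every vector with total
$R$ whose entries are at most $R/h$.
\item[(F3)] If $\lambda\in\Lambda$ and $a[i]\le\lambda[i]$ for all $i$,
then $a\prec\tilde\lambda$ for some $\tilde\lambda\in\Lambda$ with
$\tilde\lambda\le\lambda$ entrywise. (Truncate the partial sums of
$\lambda$ at the total of $a$.)
\end{itemize}

Put $F(\lambda)=\sum_{i=1}^Nf_i(\lambda_i)$, where
\[
  f_i(z)=
  \begin{cases}
    \log(1+z/\sigma_i) & \text{in Problem I},\\
    -\sigma_i(e^z-1) & \text{in Problem II},
  \end{cases}
\]
and for a nonnegative vector $q$ define
\[
  V(q)=\max\{F(\lambda):\lambda\in\Lambda,\ q\prec\lambda\}.
\]
The feasible set is nonempty, compact and convex, and $F$ is strictly
concave. Hence the maximizer $w(q)$ is unique. The function $V$ is
symmetric, and $q\prec q'$ implies $V(q)\ge V(q')$. It is also concave,
because $q[i]$ is convex in $q$ while $\lambda[i]$ is linear on
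$\Lambda$.

A \emph{grouping} is a partition of the users into groups, some of which
may be empty. Its \emph{load vector} lists the total load of each group.

\begin{proposition}
\label{prop:reduction}
Fix a grouping with load vector $q$, and require the users in each group
to share a sequence. Then the largest sum rate in Problem I is
$V(q)/(2N)$, and the least sum power in Problem II is $-V(q)/N$.
\hfill$\Box$
\end{proposition}

For groups of one user, this is a form of the solutions in
\cite{VA02,PS09}. Appendix~\ref{app:reduction} gives a proof in general.
Both problems can now be stated in the same way. The best value with at
most $M$ distinct sequences is
\[
  V_M(x)=\max\{V(q): q\text{ is the load vector of a grouping into $M$
  groups}\},
\]
and the size of a smallest optimal sequence set is
\[
  \nu(x)=\min\{M:V_M(x)=V(x)\}.
\]

The \emph{water-filling vector} $w^\circ$ maximizes $F$ over all
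$\lambda\in\Lambda$ with total $T$. We say that no user is oversized if
$x\prec w^\circ$, or equivalently if $w(x)=w^\circ$.

In white noise all the $f_i$ equal one function $f$, and $w(x)$ is
explicit \cite{VA99,Guess}. Here we assume $K\ge N$. Let $L<N$ be the
least index with $x_{L+1}\le(T-x[L])/(N-L)$. Then
\begin{equation}
\label{eq:white}
  w(x)=\big(x_1,\ldots,x_L,\mu^{\times(N-L)}\big),
  \qquad \mu=\frac{T-x[L]}{N-L}.
\end{equation}
Indeed, this vector is feasible, and every feasible $\lambda$ majorizes
it because $\lambda[i]$ is concave in $i$; now apply (F1). Users
$1,\ldots,L$, whose loads exceed $\mu$, are the \emph{oversized} users.

\begin{definition}
Let $x\prec w$ and let $m\ge1$ be an integer. We call $x$
\emph{$m$-fine for $w$} if $x[mi]\le w[i]$ for all $i$. When $w=w(x)$ we
simply call $x$ \emph{$m$-fine}.
\end{definition}

Every system is $1$-fine. If $w$ has all its entries equal to $\mu$,
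then $x$ is $m$-fine for $w$ exactly when its $m$ largest loads add up
to at most $\mu$.

\section{Balanced and Extremal Groupings}
\label{sec:balance}

Call a grouping \emph{balanced} if the removal of any one user from any
group leaves that group no heavier than the lightest group. (In fair
division this is called envy-freeness up to any good \cite{BKV}.)

Throughout this section, $w\in\Lambda$ has total $T$ and $n$ positive
entries, and $M\ge n$. For $0\le j<n$ and $0\le k<M-j$, put
\[
  R_j=T-w[j],\qquad u=\frac{R_j}{m(M-j)+k},\qquad
  \theta_{j,k}=\frac{(m+1)k}{m(M-j)+k},
\]
and
\begin{align*}
  x^{j,k}&=\big(w_1,\ldots,w_j,\ u^{\times(m(M-j)+k)}\big),\\
  q^{j,k}&=\big(w_1,\ldots,w_j,\ ((m+1)u)^{\times k},\
            (mu)^{\times(M-j-k)}\big).
\end{align*}
Thus $q^{j,k}$ is the load vector of a grouping of $x^{j,k}$ into $M$
groups. Its $k$ groups of $m+1$ users carry the load $\theta_{j,k}R_j$.

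\begin{proposition}
\label{prop:balance}
Let $x$ be $m$-fine for $w$, and let $q_1\ge\cdots\ge q_M$ be the loads
of a balanced grouping of $x$. Let $j$ be the number of groups with load
greater than $(1+1/m)q_M$. Then
\begin{enumerate}
\item each of these $j$ groups has at most $m$ users, and
$q[i]\le w[i]$ for $i\le j$, so that $q\prec w$ if $j\ge n$;
\item if $j<n$, then $q[j+k]\le w[j]+\theta_{j,k}R_j$ for $1\le k<M-j$;
\item if $j<n$, then $V(q)\ge\min_{0\le k<M-j}V(q^{j,k})$.
\hfill$\Box$
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
A group of more than $m$ users keeps at least the fraction $m/(m+1)$ of
its load when its lightest user is removed. By balance, its load is at
most $(1+1/m)q_M$. So the $j$ heaviest groups have at most $m$ users
each, and $q[i]\le x[mi]\le w[i]$ for $i\le j$. This proves 1).

Let $j<n$ and $h=M-j$. Since $T-q[j]\ge R_j>0$, we may define
$\tau=(q_{j+1},\ldots,q_M)/(T-q[j])$. This vector has total $1$, and
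$\tau_h\le\tau_i\le(1+1/m)\tau_h$ for all $i$. From $q[j]\le w[j]$ and
$\tau[k]\le1$ we get
\begin{equation}
\label{eq:tail}
  q[j+k]=q[j]+(T-q[j])\,\tau[k]\le w[j]+R_j\,\tau[k].
\end{equation}
For $1\le k<h$, the bounds on the entries of $\tau$ give
\[
  \frac{\tau[k]}{1-\tau[k]}\le\frac{(m+1)k}{m(h-k)},
\]
that is, $\tau[k]\le\theta_{j,k}$. This proves 2).

By 1) and \eqref{eq:tail}, $q\prec(w_1,\ldots,w_j,R_j\tau)$. Let
$v^{(k)}=((m+1)^{\times k},m^{\times(h-k)})$. Comparing coordinates
shows that
\[
  \tau=\Big(\frac{m+1}{m}\tau_h-\tau_1\Big)v^{(0)}
       +\sum_{k=1}^{h-1}(\tau_k-\tau_{k+1})\,v^{(k)},
\]
and all the coefficients are nonnegative. So $\tau$ is a convex
combination of the vectors $v^{(k)}/(mh+k)$, each of which has total
$1$. Hence $(w_1,\ldots,w_j,R_j\tau)$ is a convex combination of the
$q^{j,k}$, and 3) follows from the concavity of $V$.
\end{IEEEproof}

The next proposition shows that no other grouping rule can avoid the
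vectors $q^{j,k}$.

\begin{proposition}
\label{prop:extremal}
Suppose that $m=1$ or $j=0$. Then $x^{j,k}$ is $m$-fine for $w$, and the
load vector of every grouping of $x^{j,k}$ into $M$ groups majorizes
$q^{j,k}$. In particular, $V_M(x^{j,k})=V(q^{j,k})$. \hfill$\Box$
\end{proposition}

\begin{IEEEproof}
Let $\phi$ be convex with $\phi(0)=0$. By (F1), for the second claim it
is enough to show that $q^{j,k}$ minimizes $\sum_i\phi(q_i)$.

Suppose $j=0$. All users have load $u$, and $mu\le T/n$, so $x^{0,k}$ is
$m$-fine for $w$ by (F2). Moving a user to a group that has at least two
fewer users than its own does not increase $\sum_i\phi(q_i)$. Repeated
moves of this kind end at $q^{0,k}$.

Suppose $m=1$. We have $u\le R_j/(n-j)\le w_{j+1}$. So $x^{j,k}\prec w$
by (F1) and (F2), and every user has load at least $u$. There are $M+k$
users, so any grouping into $M$ groups arises from singletons by at
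least $k$ mergers of two groups. A merger of loads $a$ and $b$ adds
$\phi(a+b)-\phi(a)-\phi(b)$ to the sum. By convexity this is
nondecreasing in $a$ and in $b$, so it is at least
$\phi(2u)-2\phi(u)\ge0$. The vector $q^{j,k}$ arises from exactly $k$
mergers, each of which adds exactly this amount.
\end{IEEEproof}

\section{Sequence Assignments}
\label{sec:assign}

One algorithm serves both problems.

\begin{algorithm} Assignment of at most $M$ sequences.
\label{alg:main}
\begin{itemize}
\item {\bf Initialization}: Open $M$ empty groups.
\item {\bf Step 1}: (\emph{Group the users}). For $k=1,\ldots,K$, put
user $k$ in a group whose current load is least. Let $q$ be the final
load vector.
\item {\bf Step 2}: (\emph{Design the sequences}). Compute $w(q)$, and
construct one sequence for each nonempty group as in
Appendix~\ref{app:reduction}.
\item {\bf Step 3}: (\emph{Assign rates or powers}). Give each user the
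sequence of its group. Choose the rates (Problem I) or the powers
(Problem II) so that the rate vector is a vertex. \hfill$\Box$
\end{itemize}
\end{algorithm}

Step 1 takes $O(K\log K)$ operations, including sorting, when $M\le K$.
It does not depend on the noise or on $m$. Step 2 involves only $M$
compound users, however large $K$ is.

\begin{example}
Take Problem I in white noise with $N=3$ and $p=(4,4,3,3,3,3,2,2)$. Each
dimension holds power $8$, so the system is $2$-fine. The bound of
\cite{SP06} is five sequences, and \eqref{eq:headline} gives four. With
$M=4$, Step 1 forms four groups of power $6$. The vertices of a regular
tetrahedron then attain the sum capacity $\frac12\log25$. With $M=3$ it
forms groups of powers $9,8,7$, and loses $\frac16\log(625/616)$. The
grouping $\{4,4\},\{3,3,2\},\{3,3,2\}$ shows that $\nu=3$.
\hfill$\Box$
\end{example}

\begin{proposition}
\label{prop:algorithm}
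Algorithm~\ref{alg:main} forms a balanced grouping and attains the value
$V(q)$. \hfill$\Box$
\end{proposition}

\begin{IEEEproof}
The last user to enter a group is a lightest member of it. Just before
that user entered, the group was a lightest group, and loads never
decrease. So the grouping is balanced. The second claim is
Proposition~\ref{prop:reduction}.
\end{IEEEproof}

\section{Number of Sequences}
\label{sec:number}

In this section $w=w(x)$, and $n$ is the number of positive entries of
$w$. Call $L$ a \emph{tight index} if $0\le L<n$ and $x[L]=w[L]$. Zero
is always tight. In white noise the number of oversized users is tight,
by \eqref{eq:white}. Given a tight index $L$, we write $x'$ and $w'$ for
$x$ and $w$ with their first $L$ entries deleted. Clearly $x'\prec w'$.

\subsection{The exact number}

\begin{thm}
\label{thm:exact}
In both problems, and for any tight index $L$, the number $\nu(x)-L$ is
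the least number of groups in a grouping of $x'$ whose load vector is
majorized by $w'$. In white noise with $L$ oversized users, $\nu(x)-L$
is therefore the least number of bins of capacity $\mu$ that hold the
loads of the non-oversized users. \hfill$\Box$
\end{thm}

\begin{IEEEproof}
Let $q$ be the load vector of a grouping of $x$. Any $i$ users lie in at
most $i$ groups, so $x\prec q$. The feasible set for $V(q)$ is thus
contained in that for $V(x)$. Since the maximizer $w$ is unique,
$V(q)=V(x)$ if and only if $q\prec w$.

Suppose $q\prec w$. Note that $K>L$, because $x[L]=w[L]<T$. If one of
the first $L$ users shared its group, then some $L$ groups would contain
these users and at least one more. This would give $q[L]>x[L]=w[L]$. So
the first $L$ users are alone. The loads $q'$ of the other groups
satisfy $x[L]+q'[i]\le q[L+i]\le w[L+i]$, and hence $q'\prec w'$.
Conversely, if $q'\prec w'$, then $(x_1,\ldots,x_L,q')\prec w$ by (F1).

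In white noise $w'=\mu^{\times(N-L)}$, and $q'\prec w'$ says that no
entry of $q'$ exceeds $\mu$.
\end{IEEEproof}

Computing $\nu$ is strongly NP-hard. For $3N$ loads in $(\mu/4,\mu/2)$
with total $N\mu$, the question whether $\nu=N$ in white noise is the
\textsc{3-Partition} problem \cite{GJ}. The same reduction is used for
entropy in \cite{CGV}. We therefore look for sharp bounds that are easy
to evaluate.

\subsection{$N+\lceil(N-L-1)/m\rceil$ sequences suffice}

For a nonincreasing vector $v$ with $h$ positive entries, define
\begin{equation}
\label{eq:B}
  B_m(v)=\max_{0\le j<l\le h}\left\{j+\left\lceil\frac{l-j}{m}
  \left((m+1)\,\frac{v[h]-v[j]}{v[l]-v[j]}-1\right)\right\rceil\right\}.
\end{equation}
Every term with $l=h$ equals $h$, so $B_m(v)\ge h$.

\begin{thm}
\label{thm:upper}
Let $L$ be a tight index, and let $x'$ be $m$-fine for $w'$. (This
always holds for $m=1$.) In both problems, and for every noise
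covariance,
\[
  \nu(x)\le L+B_m(w')\le n+\left\lceil\frac{n-L-1}{m}\right\rceil
  \le N+\left\lceil\frac{N-L-1}{m}\right\rceil .
\]
An optimal grouping is obtained by leaving the first $L$ users alone and
applying Step 1 of Algorithm~\ref{alg:main} to the others, with
$M=B_m(w')$. \hfill$\Box$
\end{thm}

\begin{IEEEproof}
Let $n'=n-L$ and $M=B_m(w')$, and let $q'$ be the load vector produced
by Step 1. By Proposition~\ref{prop:algorithm}, we may apply
Proposition~\ref{prop:balance} to the pair $x',w'$. Let $j$, $R_j$ and
$\theta_{j,k}$ refer to this pair.

We have $q'[l]\le w'[l]$ for $l\le j$, and trivially for $l\ge n'$. Let
$j<l<n'$ and $k=l-j$. The statement that $M$ is at least the $(j,l)$
term of \eqref{eq:B} rearranges to
\begin{equation}
\label{eq:fits}
  \theta_{j,k}R_j\le w'[l]-w'[j].
\end{equation}
So $q'[l]\le w'[l]$ by part 2) of Proposition~\ref{prop:balance}. Thus
$q'\prec w'$, and Theorem~\ref{thm:exact} gives the first inequality.

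By (F2), $w'[l]-w'[j]\ge(l-j)R_j/(n'-j)$ for all $0\le j<l\le n'$. The
$(j,l)$ term of $B_m(w')$ is therefore at most
\begin{equation}
\label{eq:term}
  j+\left\lceil\frac{(m+1)(n'-j)-(l-j)}{m}\right\rceil
  =n'+\left\lceil\frac{n'-l}{m}\right\rceil .
\end{equation}
Since $l\ge1$ and $n\le N$, the other inequalities follow.
\end{IEEEproof}

\subsection{The bounds are attained}

\begin{thm}
\label{thm:sharp}
The following hold in both problems.
\begin{enumerate}
\item For all $m\ge1$ and $0\le L<N$, there is a white-noise system with
$L$ oversized users such that $x'$ is $m$-fine for $w'$ and
$\nu(x)=N+\lceil(N-L-1)/m\rceil$.
\item Fix any noise covariance and any $x$ with $K\ge N$. Let $L$ be the
largest index below $N$ with $x[L]=w[L]$. Then there is a system
$\tilde x$ with the same $L$ largest loads and with $w(\tilde x)=w$,
such that $\nu(\tilde x)=L+B_1(w')$.
\item For every noise covariance and every total load, the maximum of
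$\nu$ over systems with no oversized user is exactly $B_1(w^\circ)$.
\hfill$\Box$
\end{enumerate}
\end{thm}

\begin{IEEEproof}
1) Let $N'=N-L$. Take $L$ users of load $2\mu$, and $(m+1)N'-1$ users of
equal load with total $N'\mu$. Each of the latter has a load in
$(\mu/(m+1),\mu/m]$. So exactly $L$ users are oversized, $x'$ is
$m$-fine for $w'$, and a bin of capacity $\mu$ holds $m$ of these users
but not $m+1$. By Theorem~\ref{thm:exact},
\[
  \nu(x)=L+\left\lceil\frac{(m+1)N'-1}{m}\right\rceil
  =N+\left\lceil\frac{N-L-1}{m}\right\rceil .
\]

2) Since $K\ge N$, we have $w[L]=x[L]<T$, so $L$ is tight. The
constraints $\lambda[i]\ge x[i]$ with $L<i<N$ are slack at $w$. By
concavity, $w$ also maximizes $F$ over the set $P$ of all
$\lambda\in\Lambda$ with total $T$ that satisfy $\lambda[i]\ge x[i]$ for
$i\le L$.

Let $y\prec w'$ have positive entries, and put
$\tilde x=(x_1,\ldots,x_L,y)$. If $L>0$, tightness gives
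$x_L\ge w_L\ge w_{L+1}\ge\max_iy_i$, so the $L$ largest loads are
unchanged. The feasible set for $\tilde x$ contains $w$ and lies in $P$.
Hence $w(\tilde x)=w$, and $L$ is tight for $\tilde x$. By
Theorems~\ref{thm:exact} and~\ref{thm:upper}, it remains to choose $y$
so that it needs at least $B_1(w')$ groups.

Let $n'=n-L$. A vector majorized by $w'$ has at least $n'$ positive
entries, so any $y$ will do if $B_1(w')=n'$. Otherwise put
$M=B_1(w')-1\ge n'$, and let $(j,l)$ attain the maximum in \eqref{eq:B}.
Then $l<n'$, and \eqref{eq:fits} fails for $k=l-j$. Take $y=x^{j,k}$,
formed from $w'$ with $m=1$. By Proposition~\ref{prop:extremal},
$y\prec w'$, and every grouping of $y$ into $M$ groups has a load vector
$q'$ with
\[
  q'[l]\ge q^{j,k}[l]\ge w'[j]+\theta_{j,k}R_j>w'[l].
\]
So $M$ groups are not enough.

3) Theorem~\ref{thm:upper} with $L=0$ gives the upper bound. For the
lower bound, apply 2) to a system of $N+1$ equal users. By (F2), that
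system has $w=w^\circ$ and $L=0$.
\end{IEEEproof}

By \eqref{eq:term}, only the term $(j,l)=(0,1)$ of $B_1(w^\circ)$ can
reach $2N-1$, and that term is $\lceil2T/w^\circ_1\rceil-1$. So the
worst case is below $2N-1$ as soon as $w^\circ_1\ge2T/(2N-1)$, that is,
as soon as water-filling is slightly uneven. The saving can be as large
as $N-1$.

\begin{example}
In Problem I, let $\sigma_i=i$ and $\sum_kp_k=(N+1)/2$. Then
$w^\circ=(N,N-1,\ldots,1)$. With $h=N-j$ and $k=l-j$, the quantity
inside the ceiling in \eqref{eq:B}, for $m=1$, is
\[
  \frac{2h(h+1)}{2h-k+1}-k .
\]
It is convex in $k$, and it equals $h$ at $k=1$ and at $k=h$. Hence
$B_1(w^\circ)=N$. Every such system with no oversized user attains its
sum capacity with $N$ sequences, and no user has to be split.
\hfill$\Box$
\end{example}

\section{Trading Sequences for Two-Dimensional Signaling}
\label{sec:split}

Let the noise be white. As in \cite{SP06}, to \emph{split} a
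non-oversized user is to replace it by two virtual users whose loads add
up to its own. By \eqref{eq:white}, this changes none of $L$, $\mu$ and
the optimal value.

\begin{thm}
\label{thm:split}
Suppose that $L$ users are oversized and that the $m$ largest of the
other loads add up to at most $\mu$. Let $0\le t\le N-L-1$. In both
problems, the optimum can be attained by splitting at most $t$ users and
employing at most $N+\lceil(N-L-t-1)/m\rceil$ sequences. For all $N$,
$L$, $m$ and $t$, some such system needs this many. \hfill$\Box$
\end{thm}

\begin{IEEEproof}
Let $N'=N-L$. Following the cumulative splitting of \cite{SP06}, lay the
non-oversized loads end to end on $[0,N'\mu]$, and cut at
$\mu,2\mu,\ldots,t\mu$. No load exceeds $\mu$, so no user is cut twice.
The first $t$ segments are groups of load $\mu$.

What remains is an $m$-fine system in $N'-t$ dimensions, with total load
$(N'-t)\mu$ and no oversized user. By Theorems~\ref{thm:exact}
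and~\ref{thm:upper}, it fits in $N'-t+\lceil(N'-t-1)/m\rceil$ bins of
capacity $\mu$. Adding the $t$ full groups and the $L$ oversized users
gives the stated count.

For the converse, take the system in the proof of
Theorem~\ref{thm:sharp}, part 1). At least $(m+1)N'-1-t$ non-oversized
users are not split, and a bin holds at most $m$ of them. So at least
$N'+\lceil(N'-t-1)/m\rceil$ bins are needed.
\end{IEEEproof}

\section{The Cost of Using Fewer Sequences}
\label{sec:fewer}

We return to unsplit users and arbitrary noise. For $M\ge N$, let
\[
  \mathcal{K}=\{k\in\mathbb{Z}:1\le k<(m+1)N-mM\},\qquad
  \theta_k=\frac{(m+1)k}{mM+k},
\]
and
\[
  \Delta_m(N,M)=\frac12\max_{k\in\mathcal{K}}
  d\Big(\frac kN\,\Big\|\,\theta_k\Big),\qquad
  \rho_m(N,M)=\min\left\{1,\frac{mM+1}{(m+1)N}\right\}.
\]
The set $\mathcal{K}$ is empty exactly when $M\ge N+(N-1)/m$, and we
then put $\Delta_m(N,M)=0$.

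\subsection{The worst case over all channels}

\begin{thm}
\label{thm:loss}
Let $M\ge N$, let the noise covariance be arbitrary, and let $x$ be
$m$-fine. (This is no restriction if $m=1$.)
\begin{enumerate}
\item In Problem I, Algorithm~\ref{alg:main} achieves a sum rate within
$\Delta_m(N,M)$ of the sum capacity.
\item In Problem II, Algorithm~\ref{alg:main} supports the rates
$\rho_m(N,M)\,r_k$ with no more than the minimum sum power for the rates
$r_k$.
\end{enumerate}
No assignment of $M$ sequences can guarantee a smaller loss in 1), or a
larger fraction of the rates in 2), for all such systems. \hfill$\Box$
\end{thm}

The following inequality is what makes 1) independent of the noise.

\begin{proposition}
\label{prop:scaling}
In Problem I, let $y$ be a vector of loads, let $c>0$, and let
$z_1,\ldots,z_h>0$ satisfy $\sum_i\log z_i\le0$. Then
\[
  V(y,cz_1,\ldots,cz_h)\ge V(y,c^{\times h})+\sum_{i=1}^h\log z_i .
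\]
\hfill$\Box$
\end{proposition}

\begin{IEEEproof}
Choose optimal sequences for the loads $(y,c^{\times h})$. Let $A$ be
the covariance of the noise plus the signals of the users in $y$. Let
$S=[s_1\cdots s_h]$ hold the sequences of the other users, and put
$G=cS^tA^{-1}S$. Expansion in principal minors gives
\[
  D(z):=\Big|A+c\sum_iz_is_is_i^t\Big|
  =|A|\sum_{J\subseteq\{1,\ldots,h\}}|G_J|\prod_{i\in J}z_i .
\]
The minors $|G_J|$ are nonnegative. Choose $J$ at random with
probability proportional to $|G_J|$, and let $\pi_i$ be the probability
that $i\in J$. By Jensen's inequality,
\[
  \log\frac{D(z)}{D(1,\ldots,1)}\ge\sum_i\pi_i\log z_i .
\]
The mean of the right side over the $h$ cyclic shifts of $z$ is
$\big(\frac1h\sum_i\pi_i\big)\sum_i\log z_i$, which is at least
$\sum_i\log z_i$. Some shift therefore does at least this well. The
claim follows from Proposition~\ref{prop:reduction} and the symmetry of
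$V$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:loss}]
Let $w=w(x)$ have $n$ positive entries. Let $q$ be the load vector from
Step 1, and let $j$ be as in Proposition~\ref{prop:balance}. If
$j\ge n$, then $q\prec w$ and nothing is lost in either problem. So
assume $j<n$.

\emph{Problem I}: By Proposition~\ref{prop:balance}, $V(q)\ge V(q^{j,k})$
for some $k$. Put $y=(w_1,\ldots,w_j)$, $h_0=N-j$ and $c=R_j/h_0$. By
(F1) and (F2), $(y,c^{\times h_0})\prec w$, so
\begin{equation}
\label{eq:flat}
  V(y,c^{\times h_0})\ge F(w)=V(x).
\end{equation}
If $k=0$ or $(m+1)u\le c$, then the last $M-j$ entries of $q^{j,k}$ are
at most $c$. In that case $q^{j,k}\prec(y,c^{\times h_0})$ and nothing
is lost.

Otherwise $k\ge1$ and $(m+1)u>c$. With $b=M-N$, the latter inequality
reads
\begin{equation}
\label{eq:range}
  h_0>mb+k .
\end{equation}
Hence $k<h_0$ and $k\in\mathcal{K}$. Write $\theta=\theta_{j,k}$. Spread
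the load of the last $M-j-k$ entries of $q^{j,k}$ evenly over $h_0-k$
entries. By (F1) and (F2), this gives $q^{j,k}\prec(y,cz)$, where
\[
  z=\left(\Big(\frac{\theta h_0}{k}\Big)^{\times k},\
  \Big(\frac{(1-\theta)h_0}{h_0-k}\Big)^{\times(h_0-k)}\right).
\]
Here $\sum_i\log z_i=-h_0\,d(k/h_0\,\|\,\theta)\le0$.
Proposition~\ref{prop:scaling} and \eqref{eq:flat} now give
$V(x)-V(q)\le g(h_0)$, where, with $H=m(h+b)+k$,
\begin{align*}
  g(h)&=h\,d\Big(\frac kh\,\Big\|\,\frac{(m+1)k}{H}\Big)\\
  &=k\log\frac{H}{(m+1)h}+(h-k)\log\frac{(h-k)H}{mh(h+b-k)} .
\end{align*}

We claim that $g$ increases for real $h\ge h_0$. Differentiation gives
\[
  g'(h)=(\log\beta-\beta)-(\log\alpha-\alpha),\qquad
  \alpha=\frac{mh}{H},\quad \beta=\frac{h-k}{h+b-k}.
\]
By \eqref{eq:range}, $(m+1)h>H$, and so
\[
  \frac\beta\alpha=\frac{1-k/h}{1-(m+1)k/H}>1 .
\]
Thus $0<\alpha<\beta\le1$. As $\log a-a$ increases on $(0,1]$, the claim
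follows. Therefore
\[
  V(x)-V(q)\le g(N)=N\,d(k/N\,\|\,\theta_k)\le2N\Delta_m(N,M),
\]
and division by $2N$ proves 1).

\emph{Problem II}: Write $\rho=\rho_m(N,M)$. We show that
$\rho\,q[i]\le w[i]$ for all $i$. Only the indices $i=j+k$ with $j<i<n$
need attention. Since $mM+1\ge mN$,
\[
  \rho\,\theta_{j,k}\le\frac kN\cdot\frac{mM+1}{mM+1-mj}
  \le\frac{k}{N-j}.
\]
By Proposition~\ref{prop:balance} and (F2),
\[
  \rho\,q[j+k]\le w[j]+\frac{kR_j}{N-j}\le w[j+k].
\]
Each $f_i$ is decreasing in Problem II, so (F3) gives
$V(\rho q)\ge F(w)=V(x)$. This proves 2).

\emph{Optimality of the constants}: Take white noise, $k\in\mathcal{K}$,
and the system $x^{0,k}$ of $mM+k$ equal users. It is $m$-fine and has
no oversized user, so $V(x^{0,k})=Nf(T/N)$. In $q^{0,k}$, exactly $k$
compound users are oversized. By Proposition~\ref{prop:extremal} and
\eqref{eq:white},
\begin{equation}
\label{eq:value}
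  V_M(x^{0,k})=k\,f\Big(\frac{\theta_kT}{k}\Big)
  +(N-k)\,f\Big(\frac{(1-\theta_k)T}{N-k}\Big).
\end{equation}
In Problem I, $V-V_M$ tends to $N\,d(k/N\,\|\,\theta_k)$ as
$T\to\infty$. So $\Delta_m(N,M)$ cannot be lowered.

In Problem II, suppose $\rho<1$, take $k=1$, and scale the rates by some
$\rho'>\rho$. Some $m+1$ users share a sequence, and their load is
$(\rho'/\rho)T/N$. The sum power is thus at least
$(e^{(\rho'/\rho)T/N}-1)/N$. For large $T$ this exceeds $e^{T/N}-1$, the
minimum sum power for the unscaled rates.
\end{IEEEproof}

Two cases with $m=1$ show the size of the loss. For $M=N$ and
$\kappa=k/N$, the divergence equals $\log(1+\kappa)-\kappa\log2$. Hence
\[
  \Delta_1(N,N)\le\frac12\log\frac{2}{e\log2},
\]
which is less than $0.0431$ bits/chip. In white noise $w(q)=q$ when
$M=N$, so the $N$ sequences may be any orthonormal basis fixed in
advance. Unlike the orthogonal scheme of \cite{SP06}, this one splits no
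user.

Next let $N\to\infty$ with $M/N\to2-\delta$, where $0<\delta\le1$. Then
\[
  \Delta_1(N,M)\to\frac12\max_{0\le\kappa\le\delta}
  d\Big(\kappa\,\Big\|\,\frac{2\kappa}{2-\delta+\kappa}\Big).
\]
The divergence is $\kappa(\delta-\kappa)^2/8+O(\delta^4)$, and its
leading term is largest at $\kappa=\delta/3$. So the limit is
$\delta^3/108+O(\delta^4)$. At $\delta=1/2$, numerical evaluation of the
limit gives about $0.0026$ bits/chip.

\subsection{The worst case for a given channel}

\begin{thm}
\label{thm:fixed}
Fix the noise covariance and the total load $T$. The following hold in
both problems.
\begin{enumerate}
\item Let $w^\circ$ have $n$ positive entries, and let $M\ge n$. The
minimum of $V_M$ over systems with no oversized user is the least of the
numbers $V(q^{j,k})$, formed from $w^\circ$ with $m=1$.
\item Let the noise be white, and let $M\ge N$. The minimum of $V_M$
over $m$-fine systems with no oversized user is the least value of
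\eqref{eq:value} over $k\in\mathcal{K}$. It is $Nf(T/N)$ if
$\mathcal{K}$ is empty.
\end{enumerate}
Algorithm~\ref{alg:main} attains at least these values on every such
system. \hfill$\Box$
\end{thm}

\begin{IEEEproof}
Let $q$ be the load vector from Step 1. If $q\prec w^\circ$, then
$V(q)=F(w^\circ)$, which is the largest value possible at total load
$T$. Otherwise $V(q)\ge V(q^{j,k})$ for some $j$ and $k$, by
Proposition~\ref{prop:balance}. For $m=1$,
Proposition~\ref{prop:extremal} shows that each $V(q^{j,k})$ is the
value of $V_M$ on a system with no oversized user. This proves 1).

In 2), a group of at most $m$ users has load at most $T/N$. If
$(1+1/m)q_M<T/N$, then every group has load at most $T/N$, and
$q\prec w^\circ$. Otherwise $j=0$, by part 1) of
Proposition~\ref{prop:balance}. So only the vectors $q^{0,k}$ matter,
and Proposition~\ref{prop:extremal} applies to them for every $m$. For
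$k\in\mathcal{K}$ their value is \eqref{eq:value}. For the other $k$, no
entry of $q^{0,k}$ exceeds $T/N$, and the value is $Nf(T/N)$.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:conclusion}

The size of a smallest optimal sequence set is the solution of a packing
problem, and it is the same packing problem for sum rate and for sum
power. The value $2N-1$ is reached only when the water-filling vector is
nearly flat and the users are large. Smaller users, colored noise and
split users each lower the worst case by an amount that we have
computed.

When only $M$ sequences can be signaled, a greedy grouping has the best
possible worst-case performance. The last few of the $2N-1$ sequences
add very little sum capacity, since the loss is cubic in the fraction
omitted.

We have not shown that $B_m(w)$ is the exact worst case when $m\ge2$ and
the noise is colored; there it is only an upper bound. Our sequences are
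also real-valued, and they generally depend on the loads. The loss
caused by a codebook of more than $N$ sequences that is fixed in advance
is not determined here.

\appendices

\section{Proof of Proposition~\ref{prop:reduction}}
\label{app:reduction}

We use three known results, all for real matrices.
\begin{itemize}
\item[(a)] (Schur--Horn theorem \cite{Horn,VA99}.) Let $q$ be positive
and $\lambda\in\Lambda$. There are unit vectors $v_g\in\mathbb{R}^N$
such that $\sum_gq_gv_gv_g^t$ has spectrum $\lambda$ if and only if
$q\prec\lambda$.
\item[(b)] If $B$ is positive semidefinite with eigenvalues
$\beta_1\ge\cdots\ge\beta_N$, then
$|\Gamma+B|\le\prod_i(\sigma_i+\beta_i)$ \cite{Fiedler} and
$\operatorname{trace}\Gamma B\ge\sum_i\sigma_i\beta_i$
\cite[Ch.~9]{MOA}.
\item[(c)] (Weyl's theorem and its converse \cite[Prop.~1]{SP06}.) Let
$A$ be symmetric with eigenvalues $\lambda_1\ge\cdots\ge\lambda_N$.
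There is a vector $c$ such that $A+cc^t$ has spectrum $\hat\lambda$ if
and only if
$\hat\lambda_1\ge\lambda_1\ge\hat\lambda_2\ge\cdots\ge\hat\lambda_N
\ge\lambda_N$.
\end{itemize}

\begin{IEEEproof}
Discard empty groups, and let $M$ be the number of those that remain.
Choose coordinates in which
$\Gamma=\operatorname{diag}(\sigma_1,\ldots,\sigma_N)$.

\emph{Problem I}: If group $g$ uses the sequence $v_g$, the largest sum
rate is $\frac1{2N}\log(|\Gamma+B|/|\Gamma|)$, where
$B=\sum_gq_gv_gv_g^t$. It is attained at any vertex. By (a) and (b), it
is at most $V(q)/(2N)$. By (a) and a rotation, we can arrange that
$B=\operatorname{diag}w(q)$, which gives equality.

\emph{Problem II, lower bound}: Take any sequences and powers that
respect the grouping and support $r$. For a set $J$ of users, put
\[
  D_J=\Gamma^{-1/2}\Big(\sum_{k\in J}Np_ks_ks_k^t\Big)\Gamma^{-1/2}.
\]
Let $D$ be this matrix for the set of all users, and write its
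eigenvalues as $e^{\lambda_i}-1$ with $\lambda\in\Lambda$. Let $J$ be
the union of the $i$ heaviest groups. Then $D_J$ has rank at most $i$,
and $D-D_J$ is positive semidefinite. So \eqref{eq:region} gives
\[
  q[i]\le\log|I_N+D_J|\le\lambda[i].
\]
By (F3), $q\prec\tilde\lambda$ for some $\tilde\lambda\in\Lambda$ with
$\tilde\lambda\le\lambda$. By (b),
\[
  N\sum_kp_k=\operatorname{trace}\Gamma D\ge-F(\lambda)
  \ge-F(\tilde\lambda)\ge-V(q).
\]

\emph{Problem II, achievability}: By (a), choose unit vectors $v_g$ such
that $\sum_gq_gv_gv_g^t$ has spectrum $w(q)$. Let $\lambda^{(h)}$ be the
spectrum of the sum of the first $h$ terms. Consecutive spectra
interlace by (c), and so do their entrywise exponentials. By the
converse in (c), there are vectors $c_1,\ldots,c_M$ such that
\[
  A_0=I_N,\qquad A_h=A_{h-1}+c_hc_h^t
\]
have the spectra $\exp\lambda^{(h)}$. In particular,
$\log|A_h|=q_1+\cdots+q_h$. After a common rotation of the $c_h$, we may
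assume that $A_M=\operatorname{diag}\exp w(q)$.

Give group $h$ the unit vector along $\Gamma^{1/2}c_h$ as its sequence,
and the energy $\|\Gamma^{1/2}c_h\|^2$ per symbol. As $a$ runs from $0$
to $1$, the function $\log|A_{h-1}+a\,c_hc_h^t|$ increases continuously
by $q_h$. The energy can therefore be divided among the users of the
group so that user $k$ contributes the increment $x_k=2Nr_k$. Then $r$
is a vertex of \eqref{eq:region}, and
\[
  N\sum_kp_k=\operatorname{trace}\Gamma(A_M-I_N)=-F(w(q))=-V(q).
\]
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{VA99} P.~Viswanath and V.~Anantharam, ``Optimal sequences and
sum capacity of synchronous CDMA systems,'' \emph{IEEE Trans. Inf.
Theory}, vol.~45, no.~6, 1999.

\bibitem{VA02} P.~Viswanath and V.~Anantharam, ``Optimal sequences for
CDMA under colored noise: A Schur-saddle function property,''
\emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, 2002.

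\bibitem{Guess} T.~Guess, ``CDMA with power control and sequence design:
The capacity region with and without multidimensional signaling,''
\emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, 2004.

\bibitem{PS09} A.~Padakandla and R.~Sundaresan, ``Power minimization for
CDMA under colored noise,'' \emph{IEEE Trans. Commun.}, vol.~57, no.~10,
pp.~3103--3112, 2009.

\bibitem{SP06} R.~Sundaresan and A.~Padakandla, ``The size of optimal
sequence sets for synchronous CDMA systems,'' arXiv:cs/0606015, 2006.

\bibitem{PS07} A.~Padakandla and R.~Sundaresan, ``On the duality between
rate and power optimizations,'' in \emph{Proc. IEEE Int. Symp. Inf.
Theory}, Nice, 2007.

\bibitem{Graham} R.~L. Graham, ``Bounds on multiprocessing timing
anomalies,'' \emph{SIAM J. Appl. Math.}, vol.~17, no.~2, 1969.

\bibitem{JDUGG} D.~S. Johnson, A.~Demers, J.~D. Ullman, M.~R. Garey, and
R.~L. Graham, ``Worst-case performance bounds for simple one-dimensional
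packing algorithms,'' \emph{SIAM J. Comput.}, vol.~3, no.~4, 1974.

\bibitem{CGV} F.~Cicalese, L.~Gargano, and U.~Vaccaro, ``Bounds on the
entropy of a function of a random variable and their applications,''
arXiv:1712.07906, 2017.

\bibitem{BKV} S.~Barman, S.~K. Krishnamurthy, and R.~Vaish, ``Greedy
algorithms for maximizing Nash social welfare,'' arXiv:1801.09046, 2018.

\bibitem{Sason} I.~Sason, ``Tight bounds on the R\'enyi entropy via
majorization with applications to guessing and compression,''
arXiv:1812.03324, 2018.

\bibitem{YC} Y.~H. Yun and J.~H. Cho, ``Sum-rate optimal multi-code CDMA
systems: An equivalence result,'' arXiv:1211.6491, 2012.

\bibitem{Verdu} S.~Verd\'u, ``Capacity region of Gaussian CDMA channels:
The symbol-synchronous case,'' in \emph{Proc. 24th Allerton Conf.},
1986.

\bibitem{MOA} A.~W. Marshall, I.~Olkin, and B.~C. Arnold,
\emph{Inequalities: Theory of Majorization and Its Applications},
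2nd~ed. Springer, 2011.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and
Intractability}. Freeman, 1979.

\bibitem{Horn} A.~Horn, ``Doubly stochastic matrices and the diagonal of
a rotation matrix,'' \emph{Amer. J. Math.}, vol.~76, 1954.

\bibitem{Fiedler} M.~Fiedler, ``Bounds for the determinant of the sum of
Hermitian matrices,'' \emph{Proc. Amer. Math. Soc.}, vol.~30, 1971.

\end{thebibliography}

\end{document}
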